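\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}\def\B{\mathbb{B}}
\def\cA{\mathcal{A}}\def\cH{\mathcal{H}}\def\cJ{\mathcal{J}}
\def\sC{\mathsf{C}}\def\sE{\mathsf{E}}
\def\ev{{\rm ev}}\def\SL{{\rm SL}}\def\rH{{\rm H}}

\begin{document}

\title[Two supercharges, Borel classes and Maass forms]{Euclidean field theories with two supercharges, Borel classes and Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

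\begin{abstract}
We classify finite rank $1|2$-dimensional Euclidean field theories over a manifold by flat superconnections, and recover Borel's regulator classes from their partition functions. In dimension $2|2$ we show that partition functions define odd cohomology classes valued in Maass forms. In degree one these have eigenvalue $1/4$ and integral nonconstant Fourier coefficients, and in higher degrees they obey a Siegel--Weil formula. Consequently the higher Borel classes of the ground states of a $2|2$- or $3|2$-dimensional theory are rational multiples of odd zeta values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the topological content of $d|2$-dimensional Euclidean field theories (EFTs) over a manifold $X$, in the sense of Stolz and Teichner~\cite{ST}. For $d=1$, Berwick-Evans~\cite{BE15} obtained classes in ${\rm L}(X)\otimes\C$ from periodic-antiperiodic super circles, and observed that the same construction on periodic-periodic circles does not give a cohomology theory. He left open what $1|2$-dimensional theories record in full. He also proposed dimensions $2|2$ and $3|2$ as the real objective, with TMF with level structure as a tentative guess for the former.

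With one supercharge the pattern is well established. Superconnections give $1|1$-EFTs~\cite{Dum}, whose partition functions are Chern characters~\cite{Han}. Partition functions of $2|1$-EFTs are holomorphic modular forms with integral coefficients; see~\cite[Theorem~1.15]{ST}, and~\cite{BE20} for the modularity statement over $X$.

We establish the corresponding pattern for two supercharges and periodic boundary conditions. Superconnections are replaced by \emph{flat} superconnections, the Chern character by the Borel regulator, and holomorphic modular forms by Maass forms. The resulting invariants have odd degree, where the rationalized coefficients of TMF with level structure vanish.

\subsection{Statement of results}

Throughout, $X$ is a closed manifold. Our first result describes everything that a $1|2$-dimensional theory with a finite rank bundle of states records up to concordance.

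\begin{thm}\label{thm1}
Concordance classes of finite rank $1|2$-EFTs over $X$ correspond bijectively to classes of triples $(V,\A_+,\A_-)$, where $V$ is a super vector bundle and $\A_\pm$ are flat superconnections on $V$. Two triples are in the same class when there are isomorphisms $g_\pm\colon(V,\A_\pm)\to(V',\A'_\pm)$ whose degree zero components are homotopic bundle isomorphisms.
\end{thm}

The remaining results allow infinite rank. They concern \emph{positive} theories, those whose states form a locally trivial bundle with a compatible inner product (Definition~\ref{def:pos}). Conformal invariance is not assumed.

A translation invariant map from a super torus to $X$ has components $(\phi,\psi_1,\psi_2,F)$, where $F$ is the auxiliary field. The term of the partition function that is linear in $F$ and free of $\psi_2$ is an odd differential form $\vartheta$ on $X$. For $d=1,2$ we will see that it is closed, so its class is a concordance invariant. If $t$ is the length of the time direction, put
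$$
\Theta_p:=\frac{[\vartheta]_{2p-1}}{i\kappa_p\,t^p}\in\rH^{2p-1}(X;\C),\qquad \kappa_p:=\frac{\Gamma(p+\frac12)}{\sqrt\pi}=\frac{(2p-1)!}{2^{2p-1}(p-1)!}.
$$

Let $(\cH,\nabla)$ be a flat super vector bundle. Choose a Hermitian metric, let $\nabla^*$ be the adjoint connection, and put $\omega=\nabla^*-\nabla$. The \emph{Borel classes} of $\cH$ are
$$
b_p:=\frac{1}{(2p-1)!}\,[\str\omega^{2p-1}]\in\rH^{2p-1}(X;\C).
$$
They do not depend on the metric, and up to normalization they induce Borel's regulators on algebraic K-theory~\cite{BL}.

\begin{thm}\label{thm2}
The ground states of a positive $d|2$-EFT over $X$ form a flat super vector bundle $\cH$ of finite rank. For $d=1$ every flat bundle occurs, and
$$
\Theta_p=b_p+c_p\,t^{1-p},
$$
where $b_p$ is the Borel class of $\cH$, the class $c_p$ is independent of $t$, and $c_1=0$.
\end{thm}

Now let $d=2$. We evaluate on the torus $\C/\ell(\Z+\tau\Z)$ with $\tau=x+iy$, so that $t=\ell y$. We allow a \emph{level structure}: the theory has finitely many sectors, and their partition functions transform in a unitary representation $\rho$ of $\SL_2(\Z)$. All classes below are then vectors indexed by the sectors. For each $n>0$, the two supercharges acting on states of momentum $2\pi n/\ell$ define an index class $\xi_n\in{\rm K}^1(X)$. We write $\ch_p(\xi_n)\in\rH^{2p-1}(X;\Q)$ for the components of its Chern character. Let $j_\gamma(\tau)$ be the usual automorphy factor of $\gamma\in\SL_2(\Z)$, let $U$ be Tricomi's confluent hypergeometric function, and put
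\begin{align*}
\Delta_p&:=y^2(\partial_x^2+\partial_y^2)-i(p-1)y\partial_x+py\partial_y,\\
W_p(y)&:=\frac{i^{p-1}(2\pi)^p}{\Gamma(p-\frac12)}\,e^{-2\pi y}\,U(\tfrac12,p,4\pi y).
\end{align*}
Our main result is the following.

\begin{thm}\label{thm3}
Consider a positive $2|2$-EFT over $X$ with level structure $\rho$. The class $\Theta_p$ is independent of $\ell$ for $p\ge2$, and so is $\Theta_1-\ell\alpha$ for a unique constant class $\alpha$. The resulting functions $f$ of $\tau$ are Maass forms of weight $(p-\frac12,\frac12)$:
$$
f(\gamma\tau)=j_\gamma^{\,p-1}|j_\gamma|\,\rho(\gamma)f(\tau),\qquad\Delta_pf=0.
$$
The Fourier expansion of $\Theta_p$ is
\begin{equation}\label{eq:fourier}
\Theta_p=b_p+c_p\,y^{1-p}+\sum_{n>0}\ch_p(\xi_n)\,W_p(ny)\,e^{2\pi inx}+(\text{terms with }n<0),
\end{equation}
where $b_p$ is the Borel class of the ground states, $c_p$ is independent of $\tau$, and the nonconstant terms decay exponentially in $y$. Moreover:
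\begin{enumerate}
\item[(a)] $\sqrt y\,(\Theta_1-\ell\alpha)$ is a Maass wave form of eigenvalue $1/4$, and
$$
\Theta_1=b_1+2\sum_{n\ne0}a_nK_0(2\pi|n|y)\,e^{2\pi inx}\quad\text{with all }a_n\text{ integral classes.}
$$
\item[(b)] For $p\ge2$ the form $\Theta_p$ is determined by $\rho$ and $b_p$. For $p\ge3$ it is the Eisenstein series
$$
\Theta_p=\frac12\sum_{\gamma\in\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)\backslash\SL_2(\Z)}\frac{\rho(\gamma)^{-1}b_p}{j_\gamma^{\,p-1}|j_\gamma|}.
$$
\end{enumerate}
\end{thm}

Part (b) is a Siegel--Weil formula for field theories. It says that in degrees above one, the monodromy of the ground states determines the rational index at every positive momentum. For theories without level structure this becomes an arithmetic constraint.

\begin{thm}\label{thm4}
The ground states of a positive $2|2$- or $3|2$-EFT over $X$ satisfy
$$
b_p=0\ \text{ for $p$ even},\qquad b_p\in\zeta(p)\cdot\rH^{2p-1}(X;\Q)\ \text{ for $p\ge3$ odd}.
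$$
In dimension $2|2$ we have $\ch_1(\xi_n)=0$ for all $n>0$, and for $p\ge2$,
\begin{equation}\label{eq:zeta}
\zeta(p)\,\ch_p(\xi_n)=\Big(\sum_{m\mid n}m^{p-1}\Big)\,b_p.
\end{equation}
\end{thm}

For example, the $\SL_2(\C)$-holonomy of a closed oriented hyperbolic $3$-manifold has $b_2\neq0$. It is therefore a bundle of ground states for $d=1$, but never for $d=2,3$. The values allowed by Theorem~\ref{thm4} are, rationally, those that Borel~\cite{Borel} found for the regulator on ${\rm K}_{2p-1}(\Z)$. Here no integral structure on the ground states is assumed.

In Section~\ref{sec:ex} we show that the zero modes of toroidal sigma models satisfy the hypotheses used to prove Theorem~\ref{thm3}. They give nonzero forms for $p=1$ and $p=2$, namely the theta integrals of Maass~\cite{Maass49} and Siegel~\cite{Siegel}.

Several ingredients come from earlier work. Flatness of a complexified Berry connection on ground states is known in physics; see~\cite[Appendix~B.1]{Gaiotto}. At momentum zero our forms are versions of those of Bismut and Lott~\cite{BL}. The index computation adapts arguments of Quillen~\cite{Quillen} and~\cite[Chapter~9]{BGV}. The operators $\Delta_p$ are due to Maass~\cite{Maass53}, and identifying an average of theta functions by its Laplace equation is a classical device, used for free bosons in~\cite{MW}. Garcia~\cite{Garcia} built theta series from superconnections in even degrees. The secondary genus of Gaiotto and Johnson-Freyd~\cite{GJF} is a different, mock modular, invariant of theories with one supercharge. The main new steps are the differential equation of Proposition~\ref{prop:ode}, which follows from the supersymmetry algebra alone, and the identification of its solutions with characteristic classes.

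\begin{rmk}
The results have the following limits. Theorem~\ref{thm1} is proved only in finite rank. We do not extend the examples of Section~\ref{sec:ex} to full field theories. We do not know a theory for which the two sides of~\eqref{eq:zeta} are nonzero.
\end{rmk}

\subsection{Notation and conventions}
Supermanifolds have complex structure sheaves, and mapping spaces are understood through their functors of points. Brackets are graded commutators. Our isometry groups are $\R^{d|2}\rtimes{\rm Spin}(d)$; the additional symmetry $\theta_2\mapsto-\theta_2$ used in~\cite{BE15} is discussed in Remark~\ref{rmk:sym}. A concordance is a theory over $\R\times X$ that is isomorphic near the two ends to the pullbacks of given theories, and we use the equivalence relation this generates. We take ${\rm K}^1(X)={\rm K}^0_c(\R\times X)$, and $\ch_p$ is the integral over $\R$ of the degree $2p$ part of the Chern character.

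\section{Background: $d|2$-dimensional geometry and physics}

\subsection{Translation invariant fields}
Write points of $\R^3$ as $(a,a',t)$. We omit $a'$ when $d=2$, and both $a$ and $a'$ when $d=1$. A translation acts on states by $e^{-tH+iaP+ia'P'}$, and the odd generators of $\R^{d|2}$ can be chosen so that
\begin{equation}\label{eq:susy}
\A_1^2=H-P,\qquad\A_2^2=H+P,\qquad[\A_1,\A_2]=2P'.
\end{equation}
Here $P'=0$ for $d\le2$ and $P=0$ for $d=1$.

Maps to $X$ that are invariant under even translations are maps $\R^{0|2}\to X$. Let $\cA(X)$ be the algebra of functions on the formal neighborhood of $X$ in this mapping space; these are the differential gorms of Kochan and \v Severa~\cite{KS}. The odd translations give derivations $d_1,d_2$ with $d_1^2=d_2^2=[d_1,d_2]=0$. In coordinates $\phi^k$ on $X$,
$$
\cA(X)=C^\infty(X)[\psi_1^k,\psi_2^k][[F^k]],\qquad\psi_1^k=d_1\phi^k,\quad\psi_2^k=d_2\phi^k,\quad F^k=d_1d_2\phi^k.
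$$
We give $\psi_1,\psi_2$ degree one and $F$ degree two.

There is a homomorphism $\iota\colon\cA(X)\to\Omega^\bullet(X)$ with $\psi_1^k\mapsto d\phi^k$ and $\psi_2^k,F^k\mapsto0$. It satisfies $\iota d_1=d\iota$ and $\iota d_2=0$. The odd derivation $R=\sum_k\psi_1^k\,\partial/\partial F^k$ is independent of coordinates, because it kills $f,d_1f,d_2f$ and sends $d_1d_2f$ to $d_1f$ for every $f\in C^\infty(X)$. Evaluating on generators gives
\begin{equation}\label{eq:R}
[R,d_2]=-N_1,
\end{equation}
where $N_1$ counts the factors $\psi_1$ and $F$.

\subsection{State bundles}
A \emph{state bundle} $V\to X$ is a $\Z/2$-graded locally trivial bundle of nuclear Fr\'echet spaces with a smooth fiberwise inner product. The typical example is the bundle of smooth forms along the fibers of a family of closed Riemannian manifolds. \emph{Endomorphisms} are smooth families of continuous operators that have adjoints of the same kind. Those given by smooth sections of $V\widehat\otimes\overline V$ are \emph{smoothing}. They form an ideal, on which the supertrace is defined and vanishes on commutators.

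An even symmetric endomorphism $H_0\ge0$ is \emph{admissible} if $e^{-tH_0}$ exists as a smooth semigroup of endomorphisms for $t\ge0$ and is smoothing for $t>0$. On the Hilbert completion of a fiber, $e^{-tH_0}$ is then compact and self-adjoint. We use the following standard facts. They also apply to the image of a smooth orthogonal projection commuting with $H_0$, which we again call a state bundle.

\begin{lem}\label{lem:heat}
Let $H_0$ be admissible, and let $H=H_0+(\text{terms of positive degree})$ be an even endomorphism with coefficients in $\Omega^\bullet(X)$.
\begin{enumerate}
\item The semigroup $e^{-tH}$ exists, is smoothing for $t>0$, and obeys Duhamel's formula. If $H_0\ge\epsilon\ge0$, then $e^{-tH}$ and each of its derivatives is $O(t^me^{-\epsilon t})$ as $t\to\infty$, for some $m$.
\item The set where a given $\lambda>0$ is not an eigenvalue of $H_0$ is open. Over it, the projection $\Pi_0$ onto the eigenvalues below $\lambda$ is smooth and of finite rank. There is an even $g=1+(\text{terms of positive degree})$ such that $g^{-1}Tg$ commutes with $\Pi_0$ for every endomorphism or superconnection $T$ commuting with $H$.
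\item A nonnegative even operator that differs from $H_0$ by a finite sum $\sum v_k\langle w_k,\cdot\rangle$, with $v_k,w_k$ smooth sections, is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Volterra expansion of $e^{-tH}$ about $e^{-tH_0}$ is finite. In each term some factor has time at least $t/(\dim X+1)$, so the term is smoothing. For the estimate, write $e^{-tH_0}=e^{-H_0/2}e^{-(t-1)H_0}e^{-H_0/2}$ and bound the middle factor on the Hilbert completion. Duhamel's formula handles derivatives.

(2) Locally on $X$, the inner product and its derivatives up to a given order are continuous for a single seminorm, by Banach--Steinhaus. On the corresponding Banach completion, $K=e^{-H_0}$ is a family of compact operators that is as differentiable as we wish. Hence
$$(z-K)^{-1}=z^{-1}+z^{-2}K+z^{-2}K(z-K)^{-1}K$$
is smooth on the open set where it exists. The resolvent of $e^{-H}$ is obtained from it by a finite Neumann series. Let $\Pi_0$ and $\Pi$ be the Riesz projections of $e^{-H_0}$ and $e^{-H}$ for the spectrum above $e^{-\lambda}$. Then $T$ commutes with $\Pi$, and $g=\Pi\Pi_0+(1-\Pi)(1-\Pi_0)$ satisfies $\Pi g=g\Pi_0$.

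(3) Duhamel's equation for the new semigroup reduces to a Volterra equation with the smooth matrix kernel $\langle w_k,e^{-tH_0}v_l\rangle$.
\end{proof}

The construction in (1) works degree by degree with coefficients in $\cA(X)$.

\subsection{Positive field theories}
Fix a spatial torus $\R^{d-1}/\Lambda_0$ with its periodic spin structure. A field theory assigns a space of states to each translation invariant map to $X$. Super cylinders act on these states, covering their action on maps. Gluing the ends of a cylinder takes the supertrace, and the value on a torus is invariant under isometries. The next definition records this structure, together with our regularity and positivity assumptions. Theorems~\ref{thm2}--\ref{thm4} use nothing else.

\begin{defn}\label{def:pos}
A $d|2$-EFT over $X$ is \emph{positive} if its restriction to translation invariant fields has the following form.
\begin{enumerate}
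\item Depending smoothly on $\Lambda_0$, there is a state bundle $V$ with a unitary action $e^{iaP+ia'P'}$ of $\R^{d-1}/\Lambda_0$. There are odd operators $\A_1,\A_2$ on $\cA(X;V)$ that commute with this action, satisfy the Leibniz rule for $d_1,d_2$ respectively, and obey~\eqref{eq:susy}.
\item The degree zero parts $Q_1,Q_2$ of $\A_1,\A_2$ are symmetric, and $H_0=\frac12(Q_1^2+Q_2^2)$ is admissible. The degree one parts are compatible with the inner product. That is, they differ from the covariant derivatives along $d_1,d_2$ of a unitary connection by combinations of the $\psi_1^k,\psi_2^k$ with skew-adjoint coefficients.
\item The partition function $Z$ is an $\cA(X)$-valued function of lattices $\Lambda\subset\R^d$. For $\Lambda=\Lambda_0+\Z(a,a',t)$ it is $\str e^{-tH+iaP+ia'P'}$.
\item For $d\ge2$, $Z$ is invariant under the rotation $a+it\mapsto w^2(a+it)$, $|w|=1$, which acts on fields by $(\psi_1,\psi_2,F)\mapsto(w\psi_1,w^{-1}\psi_2,F)$.
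\end{enumerate}
The \emph{ground states} are $\cH=\ker H_0$, and we define $\vartheta:=\iota(RZ)\in\Omega^{\rm odd}(X)$.
\end{defn}

The weights in (4) are dictated by~\eqref{eq:susy}, since translation by $z=a+it$ acts as $\exp(\frac i2z\A_2^2-\frac i2\bar z\A_1^2)$.

For $d=2$, a theory \emph{with level structure $\rho$} has finitely many sectors as in (1) and (2). In each we require only that $e^{iM\ell P}=1$ for a fixed integer $M\geq1$, where $\Lambda_0=\ell\Z$. The vector of supertraces is a function of oriented lattice bases that satisfies (4) and transforms by $\rho$ under change of basis.

\section{Finite rank theories in dimension $1|2$}\label{sec:class}

\subsection{Theories as equivariant bundles}
In finite rank, the values of a theory on super intervals compose and equal the identity in length zero, so they are parallel transport operators. We use this as the definition. It allows arbitrary dependence on the derivatives of a path.

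\begin{defn}
A \emph{finite rank $1|2$-EFT over $X$} is a super vector bundle $V\to X$ together with the following data. For each open $O\subset S\times\R^{1|2}$ and each $\Phi\colon O\to X$, there is a flat connection on $\Phi^*V$ along the fibers of $O\to S$. These connections are natural under base change, restriction and left translation. Isomorphisms of theories are natural parallel isomorphisms.
\end{defn}

Let $D_1,D_2$ be the odd left invariant vector fields on $\R^{1|2}$ and put $D_\pm=D_1\pm iD_2$. Then $D_\pm^2=0$, and $[D_+,D_-]$ is a nonzero multiple of $\partial_t$. A flat connection is thus the same as a pair of covariant derivatives along $D_+$ and $D_-$, each of square zero. Their bracket defines the derivative along $\partial_t$, and the remaining flatness conditions follow from the Jacobi identity.

Let $\cJ(S)$ be the set of germs along $S\times0$ of maps $S\times\R^{1|2}\to X$, and let $\ev\colon\cJ\to X$ be evaluation at $0$. The group $\R^{0|1}$ acts on $\cJ$ in two ways, by
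$$(\eta\cdot\Phi)(w)=\Phi(\exp(\eta D_\pm)w).$$
By naturality, the connection attached to a path $\Phi$ is pulled back along the map $O\to\cJ$ that sends $z$ to the germ of $w\mapsto\Phi(zw)$. So a theory is the same as a pair $(\nabla_+,\nabla_-)$ of equivariant structures on $\ev^*V$, one for each action, with no compatibility between them. We regard an equivariant structure as an odd operator of square zero. On $\pi TX={\sf Map}(\R^{0|1},X)$ such an operator is a flat superconnection.

\begin{lem}\label{lem:htpy}
Let $\R^{0|1}$ act on a presheaf $Y$, and let $W$ be a finite rank vector bundle on $Y$. An equivariant structure on the pullback of $W$ to $\pi T\R\times Y$ has isomorphic restrictions at any two points of $\R$, by an automorphism of $W$ homotopic to the identity.
\end{lem}

\begin{proof}
Write the operator as $\nabla_s+ds\,(\partial_s+k_s)$. It has square zero, so $[\partial_s+k_s,\nabla_s]=0$. The solution of $\partial_sg=-k_sg$ with $g_0=1$ is natural in $S$-points of $Y$ and intertwines $\nabla_0$ with $\nabla_s$.
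\end{proof}

Let $\pi_\pm\colon\cJ\to\pi TX$ be restriction to the subgroup $\exp(\theta D_\pm)$. For each sign, write points of $\R^{1|2}$ as $\exp(\theta D_\pm)\exp(w')$, with $w'$ in the span of $\partial_t$ and $D_\mp$. In the coordinates $(\theta,w')$ the corresponding action is translation of $\theta$. Germs independent of $w'$ give an equivariant section $i_\pm$ of $\pi_\pm$. We attach to a theory the flat superconnections $\A_\pm:=i_\pm^*\nabla_\pm$.

\begin{lem}\label{lem:retract}
For each sign, $(\ev^*V,\nabla_\pm)$ is isomorphic to $\pi_\pm^*(V,\A_\pm)$.
\end{lem}

\begin{proof}
Regard $\sigma\in\pi T\R$ as a map $\R^{0|1}\to\R$. Define $\pi T\R\times\cJ\to\cJ$ by sending $(\sigma,\Phi)$ to the germ $(\theta,w')\mapsto\Phi(\theta,\sigma(\theta)w')$. This map is equivariant and commutes with $\ev$. It is the identity at $\sigma=1$ and is $i_\pm\pi_\pm$ at $\sigma=0$. Apply Lemma~\ref{lem:htpy} to the pullback of $\nabla_\pm$.
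\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm1}]
An isomorphism of theories restricts along $i_\pm$ to isomorphisms $g_\pm$ with equal degree zero components. A concordance gives two flat superconnections on one bundle over $\R\times X$, and Lemma~\ref{lem:htpy} shows that the triples at its ends are in the same class. So the class of $(V,\A_+,\A_-)$ is a concordance invariant.

For a triple and an even automorphism $h$ of $\ev^*V$, let $E(\A_+,\A_-,h)$ be the theory with
$$
\nabla_+=\pi_+^*\A_+,\qquad\nabla_-=h^{-1}(\pi_-^*\A_-)h.
$$
Taking $h=1$ shows that every triple occurs. By Lemma~\ref{lem:retract}, every theory is isomorphic to some $E(\A_+,\A_-,h)$.

A smooth path $h_s$ of automorphisms, constant near its ends, gives a concordance: at a germ $(\sigma,\Phi)$ in $\R\times X$, use the automorphism $h_{\sigma(0)}(\Phi)$. Precomposing germs with scalar multiplication on $\R^{1|2}$ gives such a path from $h$ to $\ev^*(h|_X)$, where $X\subset\cJ$ denotes the constant germs. Absorbing $h|_X$ into $\A_-$, we see that every theory is concordant to one with $h=1$.

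Finally, suppose that $g_\pm$ identify two triples as in the theorem. Then $E(\A'_+,\A'_-,1)$ is isomorphic to $E(\A_+,\A_-,h)$ with $h=(\pi_-^*g_-)^{-1}\pi_+^*g_+$. By hypothesis $h|_X$ is homotopic to $1$, so this theory is concordant to $E(\A_+,\A_-,1)$.
\end{proof}

\begin{rmk}\label{rmk:sym}
The involution $\theta_2\mapsto-\theta_2$, which defines the periodic-antiperiodic circles of~\cite{BE15}, exchanges $D_+$ and $D_-$. For a theory equivariant under it, $\nabla_-$ is determined by $\nabla_+$ and the lift of the involution. Scalar multiplication commutes with the involution, so the same proof classifies these theories by one flat superconnection and a homotopy class of even involutions of $V$. The involution also changes the sign of $F$ and fixes $\psi_1$, so it forces $\vartheta=0$. The classes $\Theta_p$ therefore obstruct the symmetry that underlies the signature for $d=1$ and the Ochanine genus for $d=2$.
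\end{rmk}

\section{The partition function as a differential form}

\subsection{Reduction to superconnections}
The operators $\A_1,\A_2$ preserve the kernel of $\iota$. On $\Omega^\bullet(X;V)$ they induce a superconnection and an odd endomorphism-valued form,
$$
\A=Q_1+\nabla+\cdots,\qquad B=Q_2+B_1+\cdots.
$$
Let $N$ be the degree operator on forms, and put $\dot B:=[N,B]=B_1+2B_2+\cdots$.

\begin{prop}
For a positive theory,
\begin{equation}\label{eq:theta}
\vartheta=t\,\str\big(\dot B\,e^{-tH+iaP+ia'P'}\big),\qquad H=\tfrac12(\A^2+B^2).
\end{equation}
\end{prop}

\begin{proof}
The derivations $R$ and $N_1$ are $C^\infty(X)$-linear. So they act on $\cA(X;V)$ and commute with $P$ and $P'$. Since $H=\A_2^2-P$, Duhamel's formula gives
$$
RZ=-t\,\str\big([[R,\A_2],\A_2]\,e^{-tH+iaP+ia'P'}\big).
$$
By~\eqref{eq:R}, $[R,\A_2]=-N_1+T$ with $T$ linear over $\cA(X)$. Under $\iota$ the double bracket becomes $-\dot B+[\iota T,B]$. The second term does not contribute, because $B$ commutes with the exponential.
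\end{proof}

\begin{defn}
A \emph{pair} on a state bundle consists of $\A$ and $B$ as above, with $Q_1,Q_2$ symmetric, $\nabla$ unitary, $B_1$ skew-adjoint and $H_0$ admissible, such that
$$
[\A,B]=0,\qquad B^2-\A^2=2P,
$$
where $P$ generates a unitary circle action. Its form $\vartheta$ is given by~\eqref{eq:theta} with $P'=0$.

A \emph{modular system of type $\rho$} is a finite collection of pairs depending smoothly on $\ell>0$, with $e^{iM\ell P}=1$, whose vector of forms $\vartheta(\ell,\tau)$ at $a+it=\ell\tau$ satisfies
\begin{equation}\label{eq:mod}
\vartheta_{2p-1}(\ell|j_\gamma|,\gamma\tau)=(j_\gamma/|j_\gamma|)^{p-1}\rho(\gamma)\,\vartheta_{2p-1}(\ell,\tau).
\end{equation}
\end{defn}

Every positive theory gives a pair on $\ker P'$. For $d=2$ it gives a modular system. Indeed, $\vartheta_{2p-1}$ comes from the monomials $\psi_1^{2p-2}F$ in $Z$, so rotating the lattice by $w^2$ multiplies it by $w^{2-2p}$. The matrix $\gamma$ carries the basis $\ell(\tau,1)$ to $j_\gamma\ell(\gamma\tau,1)$, and~\eqref{eq:mod} follows with $w^2=j_\gamma/|j_\gamma|$.

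The Fourier components of $\vartheta$ in the variable $a$ are the contributions of the eigenbundles of $P$. In the rest of this section we restrict to one eigenbundle, so that $P$ is a real number.

\subsection{The differential equation}
Put $\sE=e^{-tB^2}$, which commutes with $\A$ and $B$, and define odd forms
$$
\beta(t)=\str(B\sE),\qquad z(t)=\str(\dot B\sE).
$$
Since $H=B^2-P$, we have $\vartheta=t\,e^{tP+iaP}z$.

\begin{prop}\label{prop:ode}
The forms $\beta$ and $z$ are closed. Their classes in $\rH^{2p-1}(X;\C)$ satisfy
\begin{equation}\label{eq:system}
(2p-1)\beta=z+2tz',\qquad z'=\beta'+2P\beta.
\end{equation}
Consequently $\varphi=t^{1-p}e^{tP}[z]_{2p-1}$ satisfies
\begin{equation}\label{eq:ode}
t\varphi''+p\varphi'+\big((p-1)P-P^2t\big)\varphi=0.
\end{equation}
\end{prop}

\begin{proof}
The operator $Y=[N,\A]-\A$ is linear over $\Omega^\bullet(X)$, because the connection term cancels. Applying $[N,\cdot]$ to $[\A,B]=0$ gives $[\A,\dot B]=-[Y,B]$. Therefore
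$$
d\beta=\str([\A,B]\sE)=0,\qquad dz=-\str([Y,B]\sE)=0.
$$
We have $[N,B^2]=\dot BB+B\dot B$, so cyclicity gives
$$
\str(B[N,B^2]\sE)=\str([N,B^2]B\sE)=2\str(\dot BB^2\sE)=-2z'.
$$
By Duhamel's formula, $N\beta=z-t\str(B[N,B^2]\sE)=z+2tz'$. This is the first identity.

For the second, $[\A,Y]=[N,\A^2]-2\A^2=[N,B^2]-2B^2+4P$. Hence
$$
d\str(YB\sE)=\str([\A,Y]B\sE)=-2z'+2\beta'+4P\beta.
$$
Eliminating $\beta$ from~\eqref{eq:system} gives $tz''+(2-p+2Pt)z'+Pz=0$. Substituting $z=t^{p-1}e^{-tP}\varphi$ gives~\eqref{eq:ode}.
\end{proof}

\subsection{Momentum zero}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Ground states are killed by $Q_1$ and $Q_2$, and hence by $P$ and $P'$. So it suffices to treat an arbitrary pair with $P=0$. Then $\A+iB$ is a flat superconnection.

Near any point of $X$, Lemma~\ref{lem:heat}(2) gives a flat superconnection on the finite rank bundle of states below some energy $\lambda$. Its degree zero part is $q=Q_1+iQ_2$. Flatness says that $q^2=0$ and that $q$ is parallel for the degree one part, so $q$ has locally constant rank. Since $qq^*+q^*q=4H_0$, the cohomology of $q$ is $\ker H_0$. Thus $\cH$ has locally constant rank.

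By compactness of $X$ we may now apply Lemma~\ref{lem:heat}(2) globally, with $\Pi_0$ the projection onto $\cH$. Conjugation by $g$ splits $\A$ and $B$ along $\cH\oplus\cH^\perp$. It does not change $z$, because
$$
[N,g^{-1}Bg]=g^{-1}\big(\dot B+[B,[N,g]g^{-1}]\big)g.
$$
It changes the degree one parts by commutators with $Q_1$ or $Q_2$, and these vanish after compression to $\cH$. On $\cH$ the degree zero parts are zero. So
$$
\nabla^\cH=\Pi_0(\nabla+iB_1)\Pi_0
$$
is a flat connection. Its adjoint is $\Pi_0(\nabla-iB_1)\Pi_0$, whence $\Pi_0B_1\Pi_0=i\omega/2$.

The contribution of $\cH^\perp$ to $z$ decays exponentially. On $\cH$, the form $\dot B$ starts in degree one and $B^2$ starts in degree two. So the contribution of $\cH$ in degree $2p-1$ is a polynomial in $t$ of degree at most $p-1$, with top term
\begin{equation}\label{eq:top}
\frac{(-t)^{p-1}}{(p-1)!}\,\str\big((i\omega/2)^{2p-1}\big)=i\kappa_p\,t^{p-1}\,\frac{\str\omega^{2p-1}}{(2p-1)!}.
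\end{equation}
Thus $\varphi\to i\kappa_pb_p$ as $t\to\infty$. The solutions of~\eqref{eq:ode} with $P=0$ are spanned by $1$ and $t^{1-p}$, or by $1$ and $\log t$ if $p=1$. The formula for $\Theta_p$ follows.

Finally, let $(\cH,\nabla)$ be any flat bundle with a metric. The theory $E(\nabla,\nabla^*,1)$ of Section~\ref{sec:class} has $\A_1+i\A_2=\nabla_{d_1+id_2}$ and $\A_1-i\A_2=\nabla^*_{d_1-id_2}$. It is positive, and $\A+iB=\nabla$.
\end{proof}

\subsection{Nonzero momentum}
We first recall how a superconnection computes an odd index.

\begin{lem}\label{lem:index}
Let $\A$ be a superconnection whose degree zero part $Q$ is symmetric with $Q^2$ admissible. Let $\sC\in\Omega^\bullet(X;\End V)$ be odd, with $\sC^2=1$, $[\A,\sC]=0$ and symmetric degree zero part $\sC_0$. Let $\xi\in{\rm K}^0_c(\R\times X)$ be the index of the family $Q+s\sC_0$, which is invertible for $s\ne0$. Then
$$
\lim_{t\to\infty}t^{\frac12-p}\,\big[\str(\sC e^{-t\A^2})\big]_{2p-1}=-\pi^{-1/2}(2\pi i)^p\ch_p(\xi).
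$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:heat}(2) and compactness, there is a smooth map $v\colon\C^m\to V^{\rm odd}$ whose adjoint is injective on the odd part of $\ker Q$ at every point. Let $\chi(s)$ have compact support and equal $1$ near $0$. Regard $\C^m$ as an even bundle with the trivial connection. On $V\oplus\C^m$ over $\R\times X$, consider
$$
\B_u=ds\,\partial_s+\A+s\sC+u\,\chi(s)(v+v^*),\qquad0\le u\le1.
$$
The closed forms $\str e^{-t\B_u^2}-m$ exist by Lemma~\ref{lem:heat} and have Gaussian decay in $s$. By the transgression formula, they vary with $u$ by differentials of compactly supported forms. So the class of their integral over $\R$ is independent of $u$. For $u=0$ we have $\B_0^2=\A^2+s^2+ds\,\sC$ on $V$, and the integral is $-\sqrt{\pi t}\,\str(\sC e^{-t\A^2})$.

For $u=1$ the degree zero part is injective on odd vectors. Its kernel is therefore an even vector bundle $K$, equal to $\C^m$ off the support of $\chi$, and by definition $\xi=[K]-[\C^m]$. Lemma~\ref{lem:heat}(2) splits $\B_1$ along $K\oplus K^\perp$. Off the support of $\chi$ this is the given splitting $\C^m\oplus V$. The contribution of $K^\perp$ to the integral decays exponentially in $t$. On $K$ the superconnection is a connection plus terms of higher degree. Its contribution from degree $2p$ is a polynomial in $t$ of degree at most $p$, with top term $t^p(2\pi i)^p\ch_p(\xi)$. Divide by $t^p$ and let $t\to\infty$.
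\end{proof}

For a pair with $P>0$ we have $Q_2^2\ge2P$. Define $\xi$ to be the index of $Q_1+sQ_2|Q_2|^{-1}$. For $P=2\pi n/\ell$ this is the class $\xi_n$ of the introduction.

\begin{prop}\label{prop:coeff}
For a pair with $P>0$,
$$
\Theta_p=\ch_p(\xi)\,W_p(Pt/2\pi)\,e^{iaP}.
$$
For any $P\neq0$, the class $\Theta_1$ is an integral class times $2K_0(|P|t)\,e^{iaP}$.
\end{prop}

\begin{proof}
Let $P>0$ and write $\varphi=e^{-Pt}g(2Pt)$. Then~\eqref{eq:ode} becomes Kummer's equation
$$rg''+(p-r)g'-\tfrac12g=0.$$
The form $e^{2Pt}z=\str(\dot Be^{-t\A^2})$ grows at most polynomially, and hence so does $g$. Therefore $g=A\cdot U(\frac12,p,\cdot)$ for a class $A$. We have $U(\frac12,p,r)\sim r^{-1/2}$, with derivative $O(r^{-3/2})$. So the first identity in~\eqref{eq:system} gives
$$
[\beta]_{2p-1}=\Big(-\frac{A\sqrt{2P}}{p-\frac12}+o(1)\Big)\,t^{p-\frac12}e^{-2Pt}.
$$

Now put
$$
\sC=B(B^2)^{-1/2}=\pi^{-1/2}\int_0^\infty u^{-1/2}Be^{-uB^2}\,du.
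$$
The integral converges with all derivatives by Lemma~\ref{lem:heat}(1), and $\sC$ satisfies the hypotheses of Lemma~\ref{lem:index}. By dominated convergence,
\begin{align*}
\big[\str(\sC e^{-t\A^2})\big]_{2p-1}&=\frac{e^{2Pt}}{\sqrt\pi}\int_0^\infty u^{-1/2}[\beta(t+u)]_{2p-1}\,du\\
&=\Big(-\frac{A}{p-\frac12}+o(1)\Big)\,t^{p-\frac12}.
\end{align*}
Hence $A=(p-\frac12)\pi^{-1/2}(2\pi i)^p\ch_p(\xi)$. Since $\Theta_p=\varphi e^{iaP}/(i\kappa_p)$, the first assertion follows.

We have $W_1(y)=2K_0(2\pi y)$, and $\ch_1$ is integral. This gives the second assertion for $P>0$. For $P<0$ we may pull back along loops and assume $X=S^1$. Then $\A=Q_1+\nabla$, $B=Q_2+B_1$, and $\vartheta=te^{iaP}\str(B_1e^{-tH_0})$. In degree one the relations of a pair read
$$
[\nabla,Q_2]+[Q_1,B_1]=0,\qquad[\nabla,Q_1]=[Q_2,B_1].
$$
They show that $(Q_2+\nabla,\,Q_1-B_1)$ is a pair of momentum $-P$. It has the same $H_0$ and the opposite $B_1$, so the case $P>0$ applies.
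\end{proof}

\section{Maass forms and zeta values}

\subsection{Maass's operators}
Let $k_+-k_-\in\Z$. A function $f$ on the upper half plane has \emph{weight $(k_+,k_-)$} if
$$f(\gamma\tau)=j_\gamma^{\,k_+-k_-}|j_\gamma|^{2k_-}\rho(\gamma)f(\tau).$$
The operators
$$
M_+=2iy\partial_\tau+k_+,\qquad M_-=-2iy\partial_{\bar\tau}+k_-
$$
change the weight by $(1,-1)$ and $(-1,1)$ respectively~\cite{Maass53}. For the Petersson product $\int\langle f,g\rangle y^{k_++k_--2}\,dx\,dy$, the formal adjoint of $M_-$ is $-M_+$. In weight $(p-\frac12,\frac12)$ a direct computation gives
\begin{equation}\label{eq:maass}
\begin{gathered}
M_+M_-=\Delta_p+\tfrac12(p-\tfrac32),\\
M_++M_-=2y\partial_y+p,\qquad M_+-M_-=2iy\partial_x+p-1.
\end{gathered}
\end{equation}
In particular $\Delta_p$ preserves this weight.

\begin{lem}\label{lem:unique}
Let $p\ge2$. Suppose that $f$ has weight $(p-\frac12,\frac12)$, that $\Delta_pf=0$, and that $f$ and $M_-f$ are $O(y^{1-p})$ as $y\to\infty$. Then $f=0$.
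\end{lem}

\begin{proof}
Both functions are square integrable. Integrate by parts on the fundamental domain truncated at height $y$. The boundary term is $O(y^{1-p})$, so in the limit $\|M_-f\|^2=-\frac12(p-\frac32)\|f\|^2$. Hence $f=0$.
\end{proof}

\subsection{Dimension $2|2$}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We prove the theorem for any modular system. Fix $\ell$. On the eigenbundle with $P=2\pi n/\ell$, equation~\eqref{eq:ode} says that $\Delta_p$ kills $\varphi(\ell y)e^{2\pi inx}$. So $\Delta_p\Theta_p=0$ at fixed $\ell$. The proof of Theorem~\ref{thm2} and Proposition~\ref{prop:coeff} give~\eqref{eq:fourier} and the expansion in (a). On the complement of $\ker P$ we have $H_0\ge|P|\ge2\pi/(M\ell)$. So the sum of the nonconstant terms decays exponentially, together with its derivatives.

Next we remove the dependence on $\ell$. Under $(\ell,\tau)\mapsto(\ell|j_\gamma|,\gamma\tau)$ the area $\ell^2y$ is invariant and $t$ is divided by $|j_\gamma|$. Write $\Theta_p(\ell,\tau)=\Psi(v,\tau)$ with $v=\log(\ell^2y)$. By~\eqref{eq:mod}, $\Psi$ has weight $(p-\frac12,\frac12)$ for each fixed $v$. In the new coordinates $y\partial_y$ becomes $y\partial_y+\partial_v$, and the differential equation reads
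$$
\Delta_p\Psi+\partial_v^2\Psi+(p-1)\partial_v\Psi+2y\partial_y\partial_v\Psi=0.
$$
The first three terms have weight $(p-\frac12,\frac12)$, so the last one does too.

Put $f=\partial_v\Psi=\frac12\ell\partial_\ell\Theta_p$. By~\eqref{eq:maass}, $M_+f+M_-f$ has the same weight as $f$. Comparing this with the weights of its two summands gives
$$
(u-1)M_+f+(u^{-1}-1)M_-f=0,\qquad u=j_\gamma/\bar j_\gamma,
$$
for every $\gamma$. At a given $\tau$ the number $u$ takes infinitely many values, so $M_+f=M_-f=0$. By~\eqref{eq:maass} we get $f=y^{-p/2}k(v,x)$ with $2iy\partial_xk+(p-1)k=0$ for all $y$. For $p\ge2$ this forces $f=0$, so $\Theta_p$ is independent of $\ell$.

For $p=1$ it shows that $f=y^{-1/2}k(v)$ is independent of $x$. So $f$ equals its constant Fourier coefficient, which is $\frac12\ell\,b_1'(\ell)$. Thus $b_1'(\ell)=2e^{-v/2}k(v)$. As $\ell$ and $v$ are independent variables, both sides equal a constant $\alpha$. The function $\ell\alpha=\ell\partial_\ell\Theta_1$ obeys the same transformation law as $\Theta_1$. So $\Theta_1-\ell\alpha$ is independent of $\ell$ and has weight $(\frac12,\frac12)$. Multiplication by $\sqrt y$ turns it into a function of weight zero on which $-y^2(\partial_x^2+\partial_y^2)$ acts by $1/4$. This proves the first assertions and (a).

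For (b), Lemma~\ref{lem:unique} applies to the difference of two forms $\Theta_p$ with the same $\rho$ and $b_p$. Now let $p\ge3$. The transformation law shows that $b_p$ is fixed by $\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and by $(-1)^{p-1}\rho(-1)$. So the Eisenstein series is well defined. It converges absolutely, has weight $(p-\frac12,\frac12)$, and is killed by $\Delta_p$. The terms $\gamma=\pm1$ contribute $b_p$. The remaining sum and its image under $M_-$ are $O(y^{1-p})$. By Lemma~\ref{lem:unique} the series equals $\Theta_p$.
\end{proof}

\subsection{Theories without level structure}

\begin{proof}[Proof of Theorem~\ref{thm4} for $d=2$]
If $p$ is even, the transformation law for $\gamma=-1$ gives $\Theta_p=0$. So $b_p$ and all $\ch_p(\xi_n)$ vanish.

Let $p\ge3$ be odd. By Theorem~\ref{thm3}(b),
$$
\zeta(p)\,\Theta_p=b_p\Big(\zeta(p)+\sum_{k\ge1}G(k\tau)\Big),\qquad G(\tau)=\sum_{l\in\Z}(\tau+l)^{\frac12-p}(\bar\tau+l)^{-\frac12}.
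$$
Use Poisson summation together with
$$\tau^{-r}=\frac{(-2\pi i)^r}{\Gamma(r)}\int_0^\infty u^{r-1}e^{2\pi iu\tau}\,du$$
and its complex conjugate. For $m>0$, the coefficient of $e^{2\pi imx}$ in $G$ is
$$
\frac{(-i)^{p-1}(2\pi)^p}{\Gamma(p-\frac12)\Gamma(\frac12)}\int_0^\infty(u+m)^{p-\frac32}u^{-\frac12}e^{-2\pi y(2u+m)}\,du=m^{p-1}W_p(my).
$$
Summing over $km=n$ and comparing with~\eqref{eq:fourier} gives~\eqref{eq:zeta}. For $n=1$ it reads $b_p=\zeta(p)\ch_p(\xi_1)$.

For $p=1$, the wave form $\sqrt y(\Theta_1-\ell\alpha)$ has constant term $b\sqrt y$ for some class $b$. The completed Eisenstein series of $\SL_2(\Z)$ at $s=\frac12$ also has eigenvalue $1/4$. Its constant term is a nonzero multiple of $\sqrt y\log y$ plus a multiple of $\sqrt y$. Green's formula on truncated fundamental domains shows that the Wronskian of the two constant terms vanishes, so $b=0$. Every cusp form for $\SL_2(\Z)$ has eigenvalue at least $3\pi^2/2$~\cite[Chapter~11]{Iwaniec}. Hence our form is zero, and $\ch_1(\xi_n)=0$.
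\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4} for $d=3$]
Let $p\ge2$. We first show that $b_p$ is independent of the spatial lattice $\Lambda_0$. We use the rigidity of Borel classes~\cite{CS}, whose proof is short. For a flat connection and a fixed metric, $\nabla^u=\nabla+\omega/2$ satisfies $[\nabla^u,\omega]=0$ and $(\nabla^u)^2=-\omega^2/4$. Under a variation $\delta$ through flat connections we get
$$
d\tr(\delta\nabla^u\,\omega^{2p-3})=-\tfrac12\tr(\delta\omega\,\omega^{2p-2}),
$$
so $\delta b_p=0$. Each variety ${\rm Hom}(\pi_1X,{\rm GL}_m(\C))$ has finitely many components. Hence $b_p$ takes only countably many values on flat bundles over $X$. On the other hand, by the proof of Theorem~\ref{thm2}, the pair on $\ker P\cap\ker P'$ has $\Theta_p=b_p+c_pt^{1-p}$. So $b_p$ is continuous in $\Lambda_0$, and therefore constant.

Now consider the lattices generated by $(0,1,0)$, $(\ell,h,0)$ and $(\ell x,h',\ell y)$, where $(h,h')\in\R^2/\Z^2$. Rotations of the $(a,t)$-plane fix the first generator. A change of the other two by $\gamma\in\SL_2(\Z)$ acts on $(h,h')$ by a measure preserving automorphism. So the average $\bar\vartheta(\ell,\tau)$ of $\vartheta$ over $(h,h')$ satisfies~\eqref{eq:mod} with $\rho$ trivial.

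By~\eqref{eq:theta}, averaging over $h'$ restricts the supertrace to $\ker P'$. There we have a pair depending on $(\ell,h)$, with $e^{i\ell P}=1$. For each $h$, the first paragraph of the proof of Theorem~\ref{thm3} applies to this pair, with estimates uniform in $h$. The classes $\ch_p(\xi_n)$ are rational, and they are continuous in $h$ because they are Fourier coefficients. So they are independent of $h$.

Thus the class $\bar\Theta_p$ obtained from $\bar\vartheta$ has the transformation law, the differential equation and the expansion~\eqref{eq:fourier}. The rest of the proof of Theorem~\ref{thm3}, and the proof for $d=2$ above, use only these three properties. They give $b_p=0$ for $p$ even and $b_p=\zeta(p)\ch_p(\xi_1)$ for $p$ odd.
\end{proof}

\section{Examples from indefinite lattices}\label{sec:ex}

Let $L$ be an even lattice of signature $(2p-1,1)$ whose quadratic form $q(\lambda)=\frac12(\lambda,\lambda)$ has no nontrivial rational zero. This forces $p\le2$. Examples are $u_1^2-3u_2^2$ and $u_1^2+u_2^2+u_3^2-7u_4^2$.

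Let $\mathfrak h$ be one sheet of the hyperboloid $q(e)=-1$ in $L\otimes\R$. Let $G$ be a torsion-free arithmetic subgroup of the identity component of ${\rm Spin}(L\otimes\R)$ that preserves $L$ and acts trivially on $L^\vee/L$. Then $X=G\backslash\mathfrak h$ is a closed oriented hyperbolic manifold of dimension $2p-1$. For $e\in\mathfrak h$, write $\lambda=\lambda_++\lambda_-$ with $\lambda_+\perp e$ and $\lambda_-\in\R e$. Siegel's theta function has components
$$
\theta_\nu(\tau,e)=\sum_{\lambda\in\nu+L}e^{2\pi i(\tau q(\lambda_+)+\bar\tau q(\lambda_-))},\qquad\nu\in L^\vee/L.
$$
It has weight $(p-\frac12,\frac12)$ for the unitary Weil representation $\rho_L$~\cite[Theorem~4.1]{Borcherds}.

\begin{prop}
There is a modular system of type $\rho_L$ over $X$ with
$$
\int_X\Theta_p=\varepsilon\,2^p\int_X\theta(\tau,e)\,d{\rm vol}(e),\qquad\varepsilon^4=1.
$$
In particular $\Theta_p\ne0$.
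\end{prop}

\begin{proof}
Let $S$ be the graded spinor module, of dimension $2^p$, with $c(\lambda)^2=q(\lambda)$. Regard it as a flat bundle $(S,\nabla)$ on $\mathfrak h$. Give it an equivariant metric for which $c(\lambda)^*=c(\lambda_+-\lambda_-)$ at $e$. This metric is a flat sesquilinear form composed with $c(e)$, so $\omega=c(e)^{-1}c(de)$.

The states of the sector $\nu$ are the rapidly decreasing functions $\nu+L\to S$. Put $\mu=(4\pi/\ell)^{1/2}$. On the summand indexed by $\lambda$, define
$$
\A+iB=\nabla+i\mu\,c(\lambda),\qquad\A-iB=\nabla^*-i\mu\,c(\lambda)^*.
$$
Both operators square to $-\mu^2q(\lambda)$, and they are $G$-equivariant. So they define a pair over $X$, with
$$
B=\mu\,c(\lambda_+)+\tfrac i2\omega,\qquad P=\tfrac{2\pi}{\ell}q(\lambda),\qquad H_0=\tfrac{2\pi}{\ell}\big(q(\lambda_+)-q(\lambda_-)\big).
$$

Both $\lambda_+$ and $de$ are orthogonal to $e$. So the degree one part of $B^2$ is a scalar $1$-form times $c(e)$. It occurs at most once in each term of $\dot Be^{-tB^2}$. The terms in which it occurs are odd endomorphisms and have supertrace zero. Also, a product of fewer than $2p$ Clifford generators has supertrace zero, so $z$ is concentrated in degree $2p-1$. By~\eqref{eq:top},
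$$
\vartheta=i\kappa_p\,t^p\,\frac{\str\omega^{2p-1}}{(2p-1)!}\;\theta(\tau,e).
$$
The transformation law of $\theta$ now gives~\eqref{eq:mod}.

Finally, $\omega^{2p-1}/(2p-1)!$ is, up to sign, the volume form times the product of the Clifford generators of an orthonormal basis. The supertrace of that product is $2^p$ times a fourth root of unity. The integral is nonzero because $\theta_0>0$ on the imaginary axis.
\end{proof}

For $p=1$ the manifold $X$ is a circle, and we obtain wave forms that Maass attached to real quadratic fields~\cite{Maass49}. Theorem~\ref{thm3}(a) exhibits their integer coefficients as indices in ${\rm K}^1(S^1)$. For $p=2$ the Borel class of the ground states is $4\varepsilon$ times the hyperbolic volume. Theorem~\ref{thm3}(b) says that this volume determines the whole theta integral, as in Siegel's formula~\cite{Siegel}.

\end{document}
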